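\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\m{\mathfrak m}
\def\1{\mathbf 1}
\def\tilde{\widetilde}
\def\hat{\widehat}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Pulsating waves as long time limits\\ in the nonlocal Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit an open class of even kernels for which the nonlocal Fisher-KPP equation has a pulsating wave of minimal speed connecting $0$ to a non-constant periodic steady state. We prove that this wave attracts an open set of compactly supported initial data, with a logarithmic delay and a convergent shift. The periodic state left behind the front, and in particular its wavelength, is the same for all these data.
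\end{abstract}

\section{Introduction and main results}

The nonlocal Fisher-KPP equation
\be\label{eq}
u_t=u_{xx}+\mu\,u\,(1-\phi*u),\qquad t>0,\ x\in\R,
\ee
describes a population that diffuses, reproduces at rate $\mu>0$, and competes at a distance through a kernel $\phi\ge0$. When $\phi$ is the Dirac mass, solutions with compactly supported data converge to the traveling wave of minimal speed $c_*=2\sqrt\mu$, up to a logarithmic delay, and leave the state $1$ behind them \cite{KPP,Br}. For other kernels there is no comparison principle, and the state $1$ can be unstable. Simulations \cite{BNPR,GVA,Go} then suggest that the long time limit may be a pulsating wave
\be\label{puls}
u(t,x)=U(x-ct,x),\quad U\hbox{ periodic in }x,\quad U(-\infty,\cdot)=P,\quad U(+\infty,\cdot)=0,
\ee
where $P$ is a non-constant periodic steady state. Hamel and Ryzhik \cite{HR} pointed out that this observation had no proof. The purpose of this paper is to prove that such convergence does occur.

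\subsubsection*{Earlier results on the long time behavior}

Traveling waves exist for all $c\ge c_*$ \cite{BNPR}, but numerically they need not attract localized data \cite{NPT}. It was proved in \cite{HR} that solutions are bounded and spread at speed $c_*$, and that periodic steady states exist for large $\mu$ under a sign condition on $\hat\phi$. For kernels with thin tails, the front was located up to $O(\log\log t)$ by Penington \cite{Pe}, and up to $O(1)$ by Bouin, Henderson and Ryzhik \cite{BHR}. For small $\mu$, the solution tends to $1$ behind the front \cite{ABP}. Near the Turing threshold, Faye and Holzer \cite{FH} constructed modulated fronts connecting a small pattern to the state $1$. For the top hat kernel and large $\mu$, formal and numerical work \cite{NBLM,NB} describes a front that advances by creating spikes in the region where $u$ is exponentially small. That picture, and the concentration analysis of \cite{PG}, motivate our approach.

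The question is an instance of pattern selection by invasion \cite{DL,AHS}. Selection from an open set of steep data is known for marginally stable pulled fronts with a constant wake \cite{AS}. For the FitzHugh-Nagumo system, pulled pattern-forming fronts are known to be stable \cite{ACRS} and pushed ones to be selected \cite{ACR}. All these fronts are stationary in a moving frame. The waves (\ref{puls}) are time-periodic in that frame, a case which this theory does not cover; see the discussion in \cite{HJ}.

\subsubsection*{Convergence to a pulsating wave}

\begin{theo}\label{th1}
Let $\mu>0$ and $0<c_0<c_*$. There are a smooth, even, positive, exponentially decaying kernel $\phi$ of unit mass, a non-constant positive periodic steady state $P$, a pulsating wave $(\ref{puls})$ with $c=c_*$, and a non-empty open set of nonnegative functions in $L^\infty(-R,R)$, for some $R>0$, with the following property.

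Let $u$ solve $(\ref{eq})$ with an initial condition in this set, extended by zero. Then there are $x_\infty\in\R$ and a $C^1$ function $\theta$, with $\theta'(t)\to0$ as $t\to+\infty$, such that, with
\[
\m(t)=c_*t-\frac3{2\sqrt\mu}\log t+x_\infty,
\]
one has, for every $r>0$,
\be\label{conv1}
\lim_{t\to+\infty}\ \sup_{x\ge\m(t)-r}\big|u(t,x)-U\big(x-\m(t),x-\theta(t)\big)\big|=0
\ee
and
\be\label{conv2}
\lim_{K\to+\infty}\ \limsup_{t\to+\infty}\ \sup_{c_0t\le x\le\m(t)-K}\ \min_{h\in\R}\|u(t,x+\cdot)-P(h+\cdot)\|_{L^\infty(-r,r)}=0.
\ee
The symmetric statements hold for $x<0$.
\end{theo}

No spectral hypothesis or numerical computation is involved. The linearization at $0$ does not oscillate and so predicts no wavelength: the selection of $P$ is nonlinear, although the speed is the linear one.

\subsubsection*{The kernels and the initial conditions}

By rescaling $t$, $x$ and $u$, we take $\mu=1$ and drop the normalization of $\phi$. For a large number $L$, set
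\[
\ell=(\log L)^2,\quad\kappa=\frac\ell L,\quad\kappa_0=\frac{\ell^3}L,\quad\beta=e^{-\ell^{3/4}},\quad\delta=\beta^{2/3},\quad\omega(z)=\frac{e^{-|z|}}{(1+|z|)^2},
\]
and
\be\label{kernel}
\phi_L(x)=\begin{cases}1+\kappa_0^2x^2,&|x|\le L/2,\\ \kappa^2(|x|-L)^2,&L/2<|x|\le3L/2,\\ \beta\,\omega(x/L),&|x|>3L/2.\end{cases}
\ee
An even kernel $\phi$ is {\it admissible} if $0\le\phi\le\ell^6$ and $|\phi(x)-\phi_L(x)|\le\beta^2\omega(x/L)$ whenever $x$ is at distance at least $1$ from $\pm L/2$ and $\pm3L/2$. This class contains smooth positive kernels, and has non-empty interior in the norm $\sup|\phi(x)|/\omega(x/L)$.

Let $\Gamma_s$ be the centered Gaussian density of variance $s$, let $\log A=\frac L2+\frac{\ell L}{8(\ell+1)}$, and let
\[
u_*(x)=\Gamma_{1/\kappa_0}(x)+e^{-L/2}\,\Gamma_{1/\kappa}(|x|-L)+A\,|x|\,e^{-|x|-x^2/(5L^2)}\,\1_{|x|\ge3L/2}.
\]
An initial condition is {\it admissible} if $0\le u_0\le2u_*$ in $\R$, $u_0\ge u_*/2$ in $[-L^2,L^2]$, and $|u_0-u_*|\le\beta u_*$ in $[-L/2,L/2]$. Theorem \ref{th1} follows by scaling from the next statement.

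\begin{theo}\label{th2}
Let $\mu=1$ and let $L$ be large enough. For every admissible kernel there are $P$ and $U$ as in Theorem $\ref{th1}$, of period $\lambda\in[L-\delta,L+\delta]$, such that $(\ref{conv1})$ and $(\ref{conv2})$ hold, with $c_0=3/\log L$, for every admissible initial condition.
\end{theo}

These kernels are built for the purpose, and the top hat kernel is not among them. As in \cite{AS,ACR}, the result concerns an open set of data and not all data. In the region $|x|\le c_0t$, we prove only that $u$ remains for all times an array of spikes with spacings in $[L-\delta,L+\delta]$.

The mechanism is the following. A spike of mass $1$ at a point $X$ makes the interval $|x-X|<3L/2$ hostile, except near $X$ and near $X\pm L$. The next spike grows in the well at $X+L$, from the exponentially small population trapped there. The size of that population depends essentially on the two previous birth times. As a result, perturbations $\eta_n$ of the birth times obey
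\be\label{heur}
\eta_n+\tfrac14\,\eta_{n-1}+\tfrac34\,\eta_{n-2}\approx0,
\ee
which is a stable recursion. To prove convergence at a fixed $L$, we must show that the error in (\ref{heur}) is small relative to $\sup|\eta_n|$. We must also control the growing chain of old spikes for all times. This is the role of the convex tail of $\phi_L$, which gives a maximum principle for their spacings.

In Section \ref{s2} we describe the solution as a chain of spikes. Section \ref{s3} treats the old spikes. Section \ref{s4} shows that all limits of the solution along the front are translates of each other. The proof of Theorem \ref{th2} is completed in Section \ref{s5}.

\section{The solution as a chain of spikes}\label{s2}

From now on $\mu=1$, the kernel and the initial condition are admissible, and $V=\phi*u$. The letters $C,c$ denote positive absolute constants. We write $a\lesssim b$ for $a\le\ell^Cb$, and $\e$ stands for any bound that is $O(L^{-k})$ for every $k$. The symbol $o(\cdot)$ refers to $L\to+\infty$. All such bounds are uniform in the other variables. Note that
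\[
L^Ce^{-c\ell}\ll\beta^2,\qquad L^C\delta^2\ll\beta,\qquad L^C\beta\ll\delta,\qquad\sqrt\delta\le\e.
\]
Interior parabolic estimates are used without comment when a loss of $L^C$ is harmless. So is the fact that a quantity of size $\e$ with second derivative $O(L^C)$ has a derivative of size $\e$.

Fix a smooth even cutoff $\chi$, equal to $1$ on $[-L/9,L/9]$ and supported in $[-L/8,L/8]$. A {\it spike} at time $t$ is a point $X$ that is the barycenter of $\chi(\cdot-X)u(t,\cdot)$. We write this function as $mp$, where $m$ is its mass and $p$ is a probability density of variance $s$. We set
\[
r=p-\Gamma_s(\cdot-X),\qquad\|r\|=\int\big(1+|x-X|/\sqrt L\big)^4\,|r|\,dx.
\]
Spike $0$ starts near the origin and is followed by continuity from time $t_0=0$. Spike $n\ge1$ starts near $X_{n-1}+L$ and is followed from time $t_{n-1}+L/8$. Its {\it birth time} $t_n$ is the time when $m_n=1/2$, its {\it age} is $a_n=t-t_n$, and $x_n=X_n(t_n)$. Negative indices are treated symmetrically, and we write the arguments for the right front only. Set
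\[
d_n=X_{n+1}-X_n,\qquad u^\flat=u-\sum_nm_np_n,\qquad M=\ell\sqrt L,
\]
where $m_n=0$ for spikes that are not yet followed, and
\[
\m_0(t)=2t-\tfrac32\log(1+t/L^2),\qquad y=x-\m_0(t),\qquad y_n=x_n-\m_0(t_n).
\]

\begin{prop}\label{p1}
The spikes are well defined for all times, and
\begin{itemize}
\item[\rm(a)] $|d_n-L|\le\sqrt\delta$, and $|d_n-L|\le\delta$ if $a_n\ge L/4$;
\item[\rm(b)] $e^{-L}\le m_n\le2$, $\ 1/(2\kappa_0)\le s_n\le2/\kappa$, $\ \|r_n\|\le\sqrt\delta$, and $|\dot X_n|\le L^{-2}$;
\item[\rm(c)] $u^\flat\le\sqrt\delta\,e^{-2y_+/L}$;
\item[\rm(d)] $m_n\le e^{-\ell}$ if $X_n\ge\m_0(t)+M$, and $m_n\ge1/2$ if $X_n\le\m_0(t)-M$.
\end{itemize}
\end{prop}

The proof is a continuity argument, which ends in Section \ref{s3}. We assume (a)--(d) up to some time. We show that they then hold with room to spare, including for a spike that has to be introduced at that time.

\subsubsection*{Equations for the spikes}

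By (a)--(c), $V\le\ell^7$ and $u\le L^C$. For $|x-X_n|\le L/4$ we have $V=Q_n+O(L^C(\beta+\sup u^\flat))$, where
\be\label{Q}
Q_n=m_n\big(1+\kappa_0^2((x-X_n)^2+s_n)\big)+\kappa^2\sum_\pm m_{n\pm1}\big((x-X_{n\pm1}\pm L)^2+s_{n\pm1}\big).
\ee
The same formula holds near $X_{n-1}+L$ before spike $n$ is followed. The leading coefficient of $Q_n$ is $q_n=\kappa_0^2m_n+\kappa^2(m_{n-1}+m_{n+1})$. Also, $p_n$ has mass at most $\e$ outside $[X_n-\sqrt L/2,X_n+\sqrt L/2]$.

Suppose that $z_t=z_{xx}+(1-V)z+h$, with $V\ge c\ell^2$, in a box $[t-cL,t]\times[x-cL,x+cL]$. Comparison with the sum of a constant, a decaying exponential in time and a hyperbolic cosine in space gives
\be\label{barrier}
|z(t,x)|\le e^{-c\ell L}\sup|z|+\sup|h|,
\ee
with a smaller $c$, the suprema being taken over the box. Hence, if $a_k\ge L/16$, or if $k=0$,
\be\label{gap}
u\le e^{-c\ell L}\ \hbox{ where }|x-X_k|\le\tfrac54L\hbox{ and }{\rm dist}(x,\{X_k,X_k\pm L\})\ge\tfrac1{10}L.
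\ee
The function $w=m_np_n$ solves $w_t=w_{xx}+(1-V)w+m_ng_n$, where
\[
g_n=-(2\chi'u_x+\chi''u+\dot X_n\chi'u)/m_n.
\]
By (\ref{gap}), the moments of $g_n$ are $O(e^{-c\ell L})$, and the equation defining $X_n$ is non-degenerate. Taking moments, we obtain
\begin{align}
\dot m_n/m_n&=1-(1+2\kappa_0^2s_n)m_n-\kappa^2\sum_\pm m_{n\pm1}(s_n+s_{n\pm1})+e_n^1,\label{om}\\
\dot s_n&=2-2q_ns_n^2+e_n^2,\label{os}\\
\dot X_n&=2\kappa^2s_n\big(m_{n+1}(d_n-L)-m_{n-1}(d_{n-1}-L)\big)+e_n^3,\label{oX}
\end{align}
with $|e^i_n|\le\e$ and $|e_n^3|\le L^C(\beta+\sup u^\flat+\|r_n\|)$.

Let $\sigma(a)=1/(1+e^{-a})$. It follows that $m_n\ge1/2$ after birth, that $|m_0-1|\lesssim1/L$, and that, for $n\ne0$,
\be\label{logistic}
|m_n-\sigma(a_n)|+|\dot m_n-\sigma'(a_n)|\lesssim\frac1L,\qquad\Big|\log\frac{m_n}{\sigma(a_n)}\Big|\lesssim\frac{1+(a_n)_-}L.
\ee
Moreover $|\dot s_n|\lesssim1$, $|\dot X_n|\le\e$, and $s_n\le2/\kappa_0$ for $a_n\ge L/10$. By (d), $|y_n|\le M$, so consecutive births are separated by $L/2+O(M)$.

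\subsubsection*{The leading edge}

We use a moving Dirichlet boundary, as in \cite{HNRR,BHR}, keeping track of $L$. With $T=t+L^2$, the function $v(t,y)=e^yu$ solves $\mathcal Nv+Vv=0$, where $\mathcal Nv=v_t-v_{yy}+\frac3{2T}(v_y-v)$. Let $\bar y=3L/2+2M$. By (b)--(d), $V\le\e e^{-y/(2L)}$ for $y\ge\bar y$.

\begin{lem}\label{ledge}
We have $v\le CA(1+y_+)e^{-y_+^2/(6T)}$ everywhere, and $v\ge cA(y-\bar y)$ for $1\le y-\bar y\le\sqrt T$. For $n\ge1$ and $|y-3L/2|\le3M$, we have $v(t_n,y)\ge Ae^{-\ell^9}$.
\end{lem}

\pf For $w=y\exp\big(\frac{3y}{4T}-\frac{(1-b)y^2}{4T}+\nu\big)$, with $b$ and $\nu$ functions of time, one computes
\[
\frac{\mathcal Nw}w=\nu'-\frac{3b}{2T}+\frac9{16T^2}-\frac{3y}{4T^2}+\frac{y^2}{4T^2}\big(b(1-b)+Tb'\big).
\]
For $b=L/(4\sqrt T)$ and $\nu=-4b$, this is at least $\frac b{2T}-\frac9{4bT^2}>0$. Call this function $w_+$. Then $CAw_+(t,y+1)$ lies above $v$ at $y=0$, and at $t=0$ for $y\ge0$. The upper bound follows.

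Let $w_-$ correspond to $b=0$ and $\nu=4\sqrt L\,T^{-1/4}$, and let $R(y)=1-\frac12(1+y/L)^{-1/2}$. Then
\[
\mathcal N(w_-R)=R\,\mathcal Nw_--w_-\Big(R''+\frac2yR'-\frac yTR'\Big)\le-\frac{R'}{4y}\,w_-,
\]
because $R''+\frac2yR'\ge\frac{R'}{2y}$ and $\frac yTR'\le\frac{R'}{4y}+\frac25\sqrt L\,T^{-5/4}$. Hence
\[
cA\,(w_-R)(t,y-\bar y)-e^{-L}A\,w_+(t,y)
\]
is a subsolution for $y\ge\bar y$. It is initially below $v$, which gives the second bound.

Finally, for $|y-3L/2|\le L/8$ and $t_n-L/8\le t\le t_n$, we have $V\le\e$ except during the last $\ell$ units of time, when $V\le\ell^7$. The third bound follows from the second one and the Dirichlet heat kernel of this interval, since $M^2/L=\ell^2$.\qed

\subsubsection*{The birth of a spike}

The next lemma describes the population from which spike $N$ is formed. In its applications, the origin of time and space is $(t_{N-2},x_{N-2}+3L/2)$, and $\tau=t_{N-1}-t_{N-2}$. The {\it well} is the interval $|x-L/2|\le L/5$, and $\psi(x)=e^{-\kappa(x-L/2)^2/2}$.

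\begin{lem}\label{lbirth}
Let $\tau=L/2+O(M)$ and $e^{-L}\le\alpha\le1$. Let $0\le u\le e^{CL}$ solve $u_t=u_{xx}+(1-V)u$ for $x>-L/4$, on a time interval starting at $0$ and of length at most $2L$. Assume that $-\e\le V\le\ell^7$ and that
\begin{itemize}
\item $V\ge\ell^2/100$ for $x\le-\sqrt L$;
\item $V\le\e$ for $x\ge\sqrt L$ and $t\le\tau-\ell$;
\item $|V-\kappa^2(x-L/2)^2|\lesssim1/L$ in the well for $t\ge\tau+\ell$;
\item $u(0,x)\le\alpha e^{C\sqrt L}(1+x_+)e^{-x}$, and $u(0,\cdot)\ge\alpha e^{-C\sqrt L}$ in $[2\sqrt L,3\sqrt L]$.
\end{itemize}
Then $u\le\alpha e^{t+C\sqrt L}$ for $x\ge-\sqrt L$, and
\be\label{prof}
u(t,x)=\alpha\,e^{\tau-x^2/(4\tau)+O(\sqrt L)}\ \hbox{ in the well for }|t-\tau|\le2\ell.
\ee
For $t\ge\tau+\ell$, the integral $I(t)$ of $\psi u$ over the well satisfies
\be\label{I}
|I'/I-1|\lesssim\frac1L,\qquad I(t)=\alpha\exp\Big(t-\frac{L^2}{16\tau+8/\kappa}+O(\sqrt L)\Big).
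\ee
\end{lem}

\pf For $0\le\nu\le3/4$, let $w_\nu$ be the $C^1$ function that equals $e^{-\nu x}$ for $x\ge0$ and solves $w''=(\ell/20)^2w$ for $x\le0$. Then
\be\label{super}
\alpha\,e^{C\sqrt L}\,e^{(1+\nu^2+\e)t}\,w_\nu(x+\sqrt L)
\ee
is a supersolution. It lies above $u$ at $t=0$, and also at $x=-L/4$, where it exceeds $e^{\ell L/90}$. The choices $\nu=0$ and $\nu=x/(2\tau)$ give the two upper bounds. The lower bound in (\ref{prof}) comes from the Dirichlet heat kernel of $(\sqrt L,+\infty)$, since the potential costs a factor of at most $e^{4\ell^8}$.

We have $\psi''=(\kappa^2(x-L/2)^2-\kappa)\psi$, and $\psi\le e^{-c\ell L}$ at the ends of the well. Therefore
\be\label{Iode}
I'=(1+O(\ell^C/L))\,I+O(e^{-c\ell L})\quad\hbox{for }t\ge\tau+\ell.
\ee
The function $x^2/(4\tau)+\kappa(x-L/2)^2/2$ has minimum $L^2/(16\tau+8/\kappa)$, attained at
\be\label{xstar}
x^*=\frac L2-\frac L{2(1+2\kappa\tau)}.
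\ee
Now (\ref{I}) follows from (\ref{prof}) and (\ref{Iode}).\qed

By (\ref{Q}), (\ref{logistic}) and Lemma \ref{ledge}, or by the choice of $u_0$ if $N=2$, this lemma applies for every $N\ge2$ up to time $t_{N-1}+L/8$, with
\be\label{alpha}
\alpha=Ae^{-3L/2-y_{N-2}}=e^{-7L/8+o(L)}.
\ee

\noindent{\it Improvement of (c).} Let $t_{N-2}+L/8\le t\le t_{N-1}+L/8$ and $B=x_{N-2}+3L/2$. The lemma gives $u\le e^{-L/5}$ for $x\ge B-\sqrt L$, and (\ref{gap}) bounds $u^\flat$ for $0\le x\le B-L/4$. In between, $V\ge c\ell^2$, and the maximum principle, started at time $t_{N-2}+L/16$, gives $u\le2e^{-L/5}$. For $t\le L/8$, (\ref{gap}) and the choice of $u_0$ give $u^\flat\le e^{-L/3}$. Together with Lemma \ref{ledge}, this yields $u^\flat\le e^{-cL-cy_+}$.

\medskip\noindent{\it Improvement of (b).} Let $Q=Q^0(t)+Q^1(t)z+q(t)z^2$ be a potential with
\be\label{Qhyp}
\kappa^2/3\le q\le3\kappa_0^2,\qquad|Q^1|\le\e.
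\ee
For $0<t-t'\le L/20$, the evolution operator $\mathcal M(t,t')$ of $w_t=w_{zz}+(1-Q)w$ has the Mehler kernel
\be\label{mehler}
Z\,e^{-bz'^2+b_1z'}\ \Gamma_{2\varphi/\dot\varphi}\big(z-b_2-z'/\dot\varphi\big).
\ee
Here $\ddot\varphi=4q\varphi$, $\varphi(t')=0$, $\dot\varphi(t')=1$, $Z=Z(t,t')>0$, $b=\int_{t'}^tq/\dot\varphi^2\lesssim1/L$, and $|b_1|+|b_2|\le L^C\sup|Q^1|$. The variance $s=2\varphi/\dot\varphi$ solves $\dot s=2-2qs^2$. When $t-t'=L/20$, we have $1/\dot\varphi\le e^{-c\ell}$, and the variance lies between $(1-\e)/\sqrt{\sup q}$ and $1/\sqrt{\inf q}$.

Take $Q=Q_n$, $z=x-X_n(t)$ and $t'=t-L/20$. By (\ref{gap}) and the maximum principle in $|z|\le L/7$,
\[
u(t,\cdot)=(1+O(\beta L^C))\,\mathcal M(t,t')\big(\1_{|z|\le L/7}\,u(t',\cdot)\big)+O(e^{-c\ell L})
\]
in that interval. The main term is a mixture of Gaussians with a common variance, whose means differ by at most $Le^{-c\ell}$. For $n=0$ and $t\le L/20$, take $t'=0$ instead and use that $\mathcal M$ preserves Gaussians. In both cases the bounds on $s_n$ hold strictly, and
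\be\label{rbound}
\|r_n\|+|e_n^3|\le\beta L^C.
\ee
In particular $|\dot X_n|\le\delta L^C$ after birth. We also get $s_n\ge c/\kappa$ before birth, so that $q_ns_n\ge c\kappa$ at all ages.

The same argument applies at time $t_{N-1}+L/8$ around the point $X_{N-1}+L$, where $I=e^{-3L/8+o(L)}$. It produces spike $N$, with $|d_{N-1}-L|\le\delta L^C$ and $m_N$ comparable to $I$. For $N=1$, use (\ref{Iode}) around $x=L$, from time $0$. The bounds on the masses then hold strictly by (\ref{om}).

\medskip\noindent{\it Improvement of (d).} We have $|y_0|+|y_1|\lesssim1$. For $N\ge2$, (\ref{I}) and (\ref{om}) show that the mass of spike $N$ passes from $e^{-\ell}$ to $1/2$ at times
\[
t_{N-2}-\log\alpha+\frac{L^2}{16\tau+8/\kappa}+O(\sqrt L).
\]
Insert (\ref{alpha}) and $t_{n+1}-t_n=(L-y_{n+1}+y_n)/2+o(1)$, and expand around $\tau=L/2$. The constant terms cancel by the definition of $A$. With $k=\ell^2/(4(\ell+1)^2)$, we are left with
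\[
y_N+k\,y_{N-1}+(1-k)\,y_{N-2}=O(\sqrt L).
\]
The characteristic roots have modulus $\sqrt{1-k}\approx\sqrt3/2$. Hence $|y_N|\le C\sqrt L\ll M$.

\medskip\noindent{\it Improvement of (a) for young spikes.} By (\ref{oX}), $D_n=d_n-L$ solves
\be\label{oD}
\begin{split}
\dot D_n={}&-2\kappa^2(s_{n+1}m_n+s_nm_{n+1})D_n\\
&+2\kappa^2s_{n+1}m_{n+2}D_{n+1}+2\kappa^2s_nm_{n-1}D_{n-1}+e^3_{n+1}-e_n^3.
\end{split}
\ee
The first term is a damping, of rate at least $c\kappa$ before $t_{n+1}$. The coefficients of $D_{n\pm1}$ are at most $C/(\ell L)$, and that of $D_{n+1}$ is at most $e^{-\ell}$ while $a_{n+1}\le L/4$. Let $S$ be the supremum of $e^{-a_n/L}|D_n|$ over all $n$ and all $a_n\ge L/4$. Integration from the age $L/8$ gives $S\le CS/\ell+\beta L^C$. Thus $|D_n|\le\delta L^C$ for $a_n\le L/4$, and
\be\label{young}
|d_n-L|\le\beta L^Ce^{a_n/L}\le\delta/10\quad\hbox{for }L/4\le a_n\le2a_*,\qquad a_*:=L\ell^{2/3}.
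\ee
It remains to improve (a) for older spikes.

\section{A maximum principle for the old spikes}\label{s3}

The errors in (\ref{oD}) are small, but they act for an infinite time. We therefore compare the solution with its own translates, for which the errors nearly cancel. For two solutions $u$ and $\tilde u$, we write $[F]=\tilde F-F$ for the difference of corresponding quantities.

\subsubsection*{Dependence of the errors on the solution}

Consider a spike followed during $J=[t-L/20,t]$. For $|x-X(t)|\le L/7$, split $V=Q+\rho$, where $Q$ is a quadratic polynomial satisfying (\ref{Qhyp}) and $|\rho|\le\beta L^C$. Define $E^1,E^2,E^3$ by
\[
\dot m/m=1-Q(X)-qs+E^1,\qquad\dot s=2-2qs^2+E^2,\qquad\dot X=-sQ_x(X)+E^3.
\]
Let $\|\rho\|_*=\sup|\rho|/(1+(x-X)^2/L)$.

\begin{lem}\label{lone}
For two such spikes with $\tilde X(t)=X(t)$, one has, at time $t$,
\[
\|[r]\|+|[E^1]|+|[E^2]|+\sqrt L\,|[E^3]|\lesssim\sup_J\Big(L\|[\rho]\|_*+L^C\|[g]\|+\beta L^C\big(\|[p]\|+\sup_x|[Q]|\big)\Big).
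\]
\end{lem}

\pf The left side is at most $\beta L^C$, so we may assume that all the differences on the right are smaller than any fixed power of $1/L$. Let $t_-=t-L/20$ and $\mathcal M_{t'}=\frac{m(t')}{m(t)}\mathcal M(t,t')$. By Duhamel's formula,
\[
p(t)=p^0+p^1,\qquad p^0=\mathcal M_{t_-}p(t_-),\qquad p^1=\int_J\mathcal M_{t'}(g-\rho p)(t')\,dt'.
\]
Since $p(t')$ is nearly Gaussian and $b\lesssim1/L$ in (\ref{mehler}), we have $Zm(t')\lesssim m(t)$. Hence, on functions supported in $|x-X|\le L$, the operators $\mathcal M_{t'}$ have norm $\lesssim1$ for $\|\cdot\|$. By (\ref{mehler}) and the equation for $m$, they depend on $(Q,p,\rho,g)$ with Lipschitz constant $L^C$. It follows that $\|p^1\|\le\beta L^C$, and that $\|[p^1]\|$ obeys the bound of the lemma.

Let $N(w)$ be $w/\int w$ minus the Gaussian with the same mean and variance, so that $r=N(p^0+p^1)$. Near the Gaussians allowed by (b), the first two derivatives of $N$ are $\lesssim1$. By (\ref{mehler}), both $N(p^0)$ and its Lipschitz constant with respect to $(Q,p(t_-))$ are at most $L^C/\dot\varphi\le\beta$. Writing $r=N(p^0)+\int_0^1N'(p^0+hp^1)p^1\,dh$, we obtain the bound on $[r]$.

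Finally, with $z=x-X$, we have $E^3=\int(zg-z\rho p-qz^3r)$, and there are similar formulas for $E^1$ and $E^2$. As $q\lesssim L^{-2}$, the other bounds follow.\qed

\subsubsection*{The equation for the displacements}

In the next lemma, $u$ and $\tilde u$ are solutions as in Section \ref{s2}, or limits of their translates, possibly translated, reflected or relabeled. We assume that the ages of corresponding spikes differ by at most $L$, or that all ages are infinite. Sums run over the spikes of age at least $2L$. Set $\xi_n=\tilde X_n-X_n$, $F_n=e^{-a_n/L}$ and
\[
\xi_n^*(t)=\sup_{t_n+2L\le t'\le t}e^{-(t-t')/L}\,|\xi_n(t')|.
\]

\begin{lem}\label{lchain}
Assume that $|\xi_n-\xi_k|\le1$ for all $n$ and $k$. Then, for $a_n\ge3L$,
\be\label{chain}
\Big|\dot\xi_n-\sum_{k\ne n}c_{nk}(\xi_k-\xi_n)\Big|\le L^{-1/4}\sum_{k\ne n}c_{nk}(\xi_k^*+\xi_n^*)+\delta L^CF_n,
\ee
with coefficients $c_{nk}(t)>0$ such that $\sum_{k\ne n}c_{nk}e^{3|n-k|/4}\le C/(\ell L)$. If all ages are infinite and $\xi\equiv0$, then $\tilde u=u$.
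\end{lem}

\pf Let $\omega_{nk}=\omega((X_n-X_k)/L)$, $\Xi_n=\sum_k\omega_{nk}\xi_k^*$ and $\Theta_n=\delta\,\Xi_n+F_n+\nu$, where $\nu>0$ will tend to $0$. The algebraic factor in $\omega$ gives $\sum_j\omega_{nj}\omega_{jk}\le C\omega_{nk}$. Consequently
\be\label{slow}
\sum_k\omega_{nk}\Theta_k\le C\Theta_n,\qquad\Theta_n(t')\le e^{2(t-t')/L}\,\Theta_n(t)\ \hbox{ for }t'\le t.
\ee
For each $(n,t)$, translate $\tilde u$ so that $\tilde X_n(t)=X_n(t)$, and put
\[
\mathcal D_n(t)=\sqrt L\,|[m_n]|+\frac{|[s_n]|}L+\|[r_n]\|+\sup_{L/9\le|x-X_n|\le2L/3}|[u]|.
\]
Let $S=1+\sup\mathcal D_n/\Theta_n$, which is finite. We claim that $S\le L^C$. For $a_n\le3L$ we have $\mathcal D_n\le L^C\Theta_n$, so we fix $(n,t)$ with $a_n\ge3L$.

By (\ref{slow}), the functions $[V]$, $[u]$ and $[u_x]$ are bounded by $L^C(S\Theta_n+\Xi_n)$ for $|x-X_n|\le3L$ during $[t-L,t]$. Apply (\ref{barrier}) to $[u]$, whose source term $-\tilde u[V]$ is controlled by (\ref{gap}). We find that $[g_n]$, and $[u]$ between the nearby spikes, are at most $e^{-L}(S\Theta_n+\Xi_n)$.

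We use Lemma \ref{lone} with
\[
Q=Q_n+\sum_{|k-n|\ge2}m_k\big(\phi_L(X_n-X_k)+\phi_L'(X_n-X_k)(x-X_n)\big).
\]
Then $\rho$ consists of Taylor remainders and of the contributions of $\phi-\phi_L$, of $u^\flat$ and of the young spikes. In the tail, $|\phi_L'''|\le C\beta L^{-3}\omega$. So the derivative of the $k$-th remainder with respect to $X_k$ is at most $C\beta L^{-2}\omega_{nk}$ in the norm $\|\cdot\|_*$. The perturbation $\phi-\phi_L$ contributes at most $\beta^2L^C(S\Theta_n+\Xi_n)$ to $[\rho]$, and the young spikes at most $\beta L^CF_n$. Thus
\[
\|[\rho]\|_*\le C\beta L^{-2}\,\Xi_n+\beta L^C(\xi_n^*+S\Theta_n),
\]
and Lemma \ref{lone} gives
\be\label{Ediff}
\|[r_n]\|+|[E^1]|+|[E^2]|+\sqrt L\,|[E^3]|\lesssim\frac\beta L\,\Xi_n+\beta L^C\Big(\sum_{|k-n|\le1}\xi_k^*+S\Theta_n\Big).
\ee

Now subtract the equations for the masses, and those for the variances. The positions enter them only through $(d_k-L)^2$ and through the tail, hence with a factor $\delta L^C$. The damping rates are at least $1/2$ and $c\kappa_0$, both much larger than $2/L$. By (\ref{slow}),
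\[
|[m_n]|\lesssim(L^{-1}S+L^C)\,\Theta_n,\qquad|[s_n]|\lesssim L\,(L^{-1/2}S+L^C)\,\Theta_n.
\]
Altogether $S\le S/2+L^C$, as claimed. Letting $\nu\to0$, we get $\mathcal D_n\le L^C(\delta\,\Xi_n+F_n)$. This proves the last assertion of the lemma.

Finally, $\dot X_n=-s_n\sum_{k\ne n}m_k\phi_L'(X_n-X_k)+E^3$. The variation of $\phi_L'$ gives the sum on the left of (\ref{chain}), with $c_{nk}=s_nm_k\phi_L''$ evaluated at an intermediate point. By the convexity of $\omega$, these coefficients are positive. They are comparable to $1/(\ell L)$ if $|k-n|=1$, and to $\beta\omega_{nk}/(\ell^3L)$ otherwise. Since $|\phi'_L(X_n-X_k)|\le\delta\omega_{nk}$, the variation of $s_nm_k$ contributes at most $L^C(\delta^2\,\Xi_n+\delta F_n)$. Together with (\ref{Ediff}) and $L^C\delta^2\ll\beta$, this proves (\ref{chain}).\qed

\subsubsection*{End of the proof of Proposition \ref{p1}}

Apply Lemma \ref{lchain} to $\tilde u=u(\cdot,\cdot+L\pm\delta)$, with labels shifted by one. Then
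\[
G_n:=\mp\xi_n=\delta\mp(d_n-L).
\]
By (\ref{young}), $0.9\,\delta\le G_n\le1.1\,\delta$ for ages in $[2L,a_*]$. We claim that $\dot G_n>-G_n/L$ for $a_n\ge a_*$.

Up to the first time at which the claim fails, we have $G_n\ge0.9\,\delta e^{-(a_n-a_*)/L}$ for $a_n\ge a_*$, and $\xi_k^*\le2G_k$ for all $k$. The errors in (\ref{chain}) that involve $k\ne n$ are then dominated by the positive terms $c_{nk}G_k$. Since $L^Ce^{-a_*/L}\le\e$, we obtain
\be\label{pos}
\dot G_n\ge-\frac C{\ell L}\,G_n-\delta L^Ce^{-a_n/L}\ge-\frac{G_n}{2L}.
\ee
There are finitely many spikes at any time, so the claim never fails. Hence $G_n>0$, that is $|d_n-L|<\delta$. This closes the continuity argument.\qed

\section{Uniqueness of the limit along the front}\label{s4}

As for the local equation \cite{HNRR}, we identify the long time limit through a Liouville theorem. In the absence of a comparison principle, its proof rests on the recursion (\ref{heur}).

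\subsubsection*{The limiting entire solutions}

We first fix the shift by a first moment argument, in the spirit of \cite{NRR}.

\begin{lem}\label{lslope}
There is $A_\infty\in[cA,CA]$ such that $\limsup_{t\to+\infty}|v(t,y)-A_\infty y|$ is bounded for $y\ge1$.
\end{lem}

\pf In this proof the constants may depend on $L$. Let $z$ be $T^{-3/2}v$ times a cutoff that vanishes near $y=0$ and equals $1$ for $y\ge1$. By Lemma \ref{ledge} and gradient estimates, $z_t-z_{yy}=h$ for $y>0$ and $t\ge1$, with
\[
|h|\le Ct^{-3/2}e^{-y/(3L)}+Ct^{-5/2}e^{-cy^2/t}.
\]
In particular $\iint y|h|<\infty$. Write Duhamel's formula with the Dirichlet heat kernel $K_t$. It satisfies $t^{3/2}K_t(y,y')\le yy'/\sqrt{4\pi}$, with equality in the limit $t\to+\infty$. By dominated convergence, the contribution of the times before $t/2$ to $t^{3/2}z(t,y)$ tends to $A_\infty y$, for some $A_\infty$. The later times contribute at most $C+Cy/\sqrt t$, since $\int_0^\infty K_t\,dt=\min(y,y')$ and $\int K_t\,dy'\le Cy/\sqrt t$. The bounds on $A_\infty$ come from Lemma \ref{ledge}.\qed

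Fix the kernel. Let $\mathcal E$ be the set of locally uniform limits of
\[
u\big(t+T_j,\ x+\m_0(T_j)+\log(A_\infty/A)\big),\qquad T_j\to+\infty,
\]
for all admissible initial conditions. It is not empty. For its elements we write $y=x-2t$ and $v=e^yu$. They are entire solutions, with spikes labeled by $\mathbb Z$ and $y_n=x_n-2t_n=O(\sqrt L)$. They satisfy the estimates of Section \ref{s2}, and $v-Ay$ is bounded for $y\ge0$.

\begin{prop}\label{p2}
Let $u,\tilde u\in\mathcal E$, with any choice of the spikes labeled $0$. Then $\tilde u(t+\vartheta,x+2\vartheta)=u(t,x)$, where $2\vartheta=\tilde x_0-x_0$.
\end{prop}

The rest of this section is devoted to the proof.

\subsubsection*{The linear problem ahead of the front}

In $\Omega=\{y>-10L\}$, set
\[
Y=y+11L,\qquad\bar v=A(Y+\sqrt{LY}),\qquad W=-\bar v''/\bar v.
\]
The weight $W$ is comparable to $L^{1/2}Y^{-5/2}$. For a bounded potential $V\ge-\e W$, the function $\bar v$ is a strict supersolution of $\mathcal L=\partial_t-\partial_{yy}+V$. Hence the comparison principle holds in $\Omega$ for functions $z$ such that $z/\bar v$ is bounded and has a limit as $y\to+\infty$, uniformly in $t$.

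Suppose also that $V\le\e W$ for $y\ge\bar y$. Then $A(Y-\sqrt{(\bar y+11L)Y})$ is a subsolution for $y\ge\bar y$. So, for positive boundary values below $\bar v$, there is a unique solution of $\mathcal Lv=0$ with $v/\bar v\to1$, and
\be\label{sandwich}
A\big(Y-\sqrt{(\bar y+11L)Y}\big)_+\le v\le\bar v.
\ee
The function $f=\log(\bar v/v)\ge0$ satisfies
\be\label{entropy}
\mathcal L(vf)=v\,(V+W+f_y^2).
\ee

For elements of $\mathcal E$, the heat kernel lower bound gives $f\le L^C$ in $\Omega$. Moreover,
\be\label{vt}
v_t/v\hbox{ and its derivatives of order at most two are }O(L^CW)\hbox{ in }\Omega.
\ee
For $y\ge3L$, this follows from (\ref{sandwich}) and interior estimates for $v-AY$ on cylinders of size $y/4$. For $y\le3L$, apply H\"older's inequality with exponent $1+L^{-C}$ in the heat kernel representation of $u$, as in the Harnack inequality of \cite{BHR}. Since $|\log u|\le L^C$, it shows that $u$ varies by a bounded factor on cylinders of size $L^{-C}$. Interior estimates then give (\ref{vt}).

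\subsubsection*{Alignment of the two solutions}

Let $\lambda_n=x_{n+1}-x_n$, and define
\[
\eta_n=\tilde t_n-t_n-\frac{\tilde x_n-x_n}2=\frac{y_n-\tilde y_n}2,\qquad H=\sup_n|\eta_n|,\qquad\Lambda=\sup_n|\tilde\lambda_n-\lambda_n|.
\]
We know that $H\le C\sqrt L$ and $\Lambda\le\e$. The birth places of the two solutions could drift apart, so we realign them by a change of time in the moving frame. Choose a smooth function $\vartheta$ with $\vartheta(t_n)=(\tilde x_n-x_n)/2$, whose first three derivatives are $O(\Lambda)$, and set
\[
\hat u(t,x)=\tilde u\big(t+\vartheta(t),x+2\vartheta(t)\big).
\]
Up to errors $L^C\Lambda$, spike $n$ of $\hat u$ is born at the point $x_n$ at time $t_n+\eta_n$. The function $\hat u$ solves the linear equation with the potential
\[
\hat V=\phi*\hat u-\vartheta'(t)\,(\tilde v_t/\tilde v)(t+\vartheta(t),y).
\]
With the weight $\varpi=e^{-y/(2L)}$, let
\[
\Delta=H+\Lambda+\sup_{\R^2}\frac{|\hat u-u|}\varpi\le L^C.
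\]
We have to prove that $\Delta=0$.

In this section, brackets compare spikes of the same label {\it at the same age}. Thus $[m_n](a)=\tilde m_n(\tilde t_n+a)-m_n(t_n+a)$, and $[X_n]$ is the difference of the displacements $X_n-x_n$. Let $\varpi_n(a)$ be the value of $\varpi$ at spike $n$ of $u$. It is of order $1$ at birth and grows at the exponential rate $(1+o(1))/L$.

\begin{lem}\label{lslave}
We have $\Delta\le L^CH$, $\Lambda\le\e H$ and $|\hat u^\flat-u^\flat|\le\e H\varpi$. For ages $a\ge-L/8$,
\be\label{slave}
|[X_n]|+\|[r_n]\|\le\e H\varpi_n,\qquad L\,|[\log m_n]|+|[s_n]|\lesssim H\varpi_n.
\ee
For $-L/8\le a\le2L/5$, we also have $|[m_n]|\lesssim H/L^2$.
\end{lem}

\pf {\it Step 1: the errors.} By (\ref{vt}), $|\hat V-V|\le L^C\Delta W$ in $\Omega$. Where $v>\hat v$, we have $\mathcal L(v-\hat v)\le|\hat V-V|v$. In view of (\ref{entropy}), $v-\hat v$ is bounded above by $L^C\Delta\,vf$ plus the multiple of $\bar v$ that dominates it on $\partial\Omega$. Exchanging the two solutions, we get
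\be\label{crude}
|\hat u-u|\le L^C\Delta\,(u+\hat u)+\Delta\,e^{-4L-y_+/2}\quad\hbox{for }y\ge-5L.
\ee
This bound for $y\ge-5L$, and (\ref{barrier})--(\ref{gap}) for $y\le-5L$, give $|\hat u^\flat-u^\flat|\le\e\Delta\varpi$. They also show that spikes of age less than $-L/8$ contribute at most $\e\Delta\varpi$ to $\hat u-u$.

At age $a$, the exact translate of $\tilde u$ that matches the births of the $n$-th spikes differs from $\hat u$ by a shift of size $CH+C\Lambda(L+|a|)$. So the differences of $V$, $Q_n$, $\log m_n$ and $p_n$ are at most $L^C\Delta\varpi_n$, and those of $\rho=V-Q_n$ and $g_n$ are at most $\e\Delta\varpi_n$. For negative ages this uses the relative bound (\ref{crude}). Lemma \ref{lone} gives
\be\label{errs}
\|[r_n]\|+\sum_i|[e_n^i]|\le\e\Delta\varpi_n\quad\hbox{for }a\ge-L/4.
\ee
Here we may assume $L^C\Delta\varpi_n\le1$, so that the two spikes are close to each other. Otherwise the bounds are trivial.

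{\it Step 2: the positions.} Subtract the equations (\ref{oD}). The quantities $D_k$, $\dot D_k$ and $\dot e_k^3$ are $O(\e)$. So the differences of the coefficients, and of the ages of the neighbors, contribute at most $\e\Delta\varpi_n$. Let $S$ be the supremum of $|[D_n]|/\varpi_n$ over all $n$ and all $a\ge L/3$. Integration from the age $0.3L$ gives, as for (\ref{young}),
\[
S\le e^{-c\ell}L^C\Delta+CS/\ell+\e\Delta.
\]
Thus $S\le\e\Delta$, and $|[X_n]|\le\e\Delta\varpi_n$ by (\ref{oX}). Since $\lambda_n=d_n(t_{n+1})+X_n(t_{n+1})-x_n$, we also get $\Lambda\le\e\Delta$.

{\it Step 3: the masses and variances.} Let $H'=H+\e\Delta$. The intervals between consecutive births in the two solutions differ by at most $CH'$. Let $S_m$ and $S_s$ be the suprema of $|[m_n]|/\varpi_n$ and $|[s_n]|/\varpi_n$ over all $n$ and all $a\ge-L/8$.

By (\ref{logistic}), at a given age of spike $n$, the masses of its neighbors differ by $O((S_m+\ell^CH'/L)\varpi_n)$ plus a difference of two translates of $\sigma$. This last term is $O(H')$ both in $L^\infty$ and in $L^1$, and is $O(\e H')$ for $-L/4\le a\le2L/5$. The variances of the neighbors differ by $O((S_s+\ell^CH')\varpi_n)$.

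Equation (\ref{om}) is a logistic equation with the value $1/2$ at age $0$. If its coefficients change by $b\varpi_n$, then $\log m_n$ changes by at most $Cb(1+a_-)\varpi_n$, and $m_n$ by at most $Cb\varpi_n$. The difference of the equations (\ref{os}) has damping rate at least $c\kappa$, and we integrate it from the age $-L/4$. We obtain
\[
S_m\lesssim\frac{H'+S_m}L+\frac{S_s}{L^2},\qquad S_s\lesssim H'+LS_m.
\]
Hence $S_m\lesssim H'/L$ and $S_s\lesssim H'$. For $a\le2L/5$, the coefficients of (\ref{om}) now differ by $\lesssim H'/L^2$. This gives the bounds on $[m_n]$ and $[\log m_n]$, with $H'$ in place of $H$.

These estimates control all the parts of $\hat u-u$ in $L^1_{loc}$, hence pointwise. Therefore $\Delta\le L^CH'$. It follows that $\Delta\le L^CH$ and $H'\le2H$.\qed

\subsubsection*{Interpolation between the two solutions}

Let $\phi_0$ be equal to $\phi$ within distance $1$ of $\pm L/2$ and $\pm3L/2$, and to $\phi_L\1_{|x|\le3L/2}$ elsewhere. Let $\zeta$ be a cutoff supported in $[-L/8,10L]$ and equal to $1$ on $[-L/9,9L]$. For $h\in[0,1]$, let
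\[
V_n^h(a,z)=\zeta(a)\,\big(m_n+h[m_n]\big)\,\big(\phi_0*\Gamma_{s_n+h[s_n]}\big)(z),
\]
with masses and variances taken at age $a$. In $\Omega$, define
\[
V^h(t,x)=\sum_nV_n^h(t-t_n-h\eta_n,\,x-x_n)+(1-h)R+h\hat R,
\]
where $R$ and $\hat R$ are chosen so that $V^0=V$ and $V^1=\hat V$. At each time the sum has a bounded number of terms. The remainders collect the contributions of $\phi-\phi_0$, $u^\flat$, $r_n$, $X_n-x_n$, $1-\zeta$ and $\vartheta'$. By (\ref{vt}) and Lemma \ref{lslave},
\be\label{R}
|R|+|\hat R|+|R_t|+|\hat R_t|\le\e W,\qquad|\hat R-R|\le\e HW.
\ee
For $|z|\le\sqrt L$ we have $|\partial_z^k\Gamma_s|\lesssim L^{-k/2}\Gamma_s$, and the rest of the Gaussian is negligible. Since $2\partial_s\Gamma_s=\partial_z^2\Gamma_s$ and $\dot m_n/m_n\ge-\ell^C/L$, we get, in $\Omega$,
\be\label{Vn}
\begin{gathered}
\sqrt L\,|\partial_zV_n^h|+L\,|\partial_z^2V_n^h|\lesssim V_n^h+\e W,\qquad(\partial_aV_n^h)_-\lesssim V_n^h/L+\e W,\\
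|\partial_hV_n^h|\lesssim H\,(V_n^h/L+\e W).
\end{gathered}
\ee

Let $v^h=e^yu^h$ be the solution given by (\ref{sandwich}) for the potential $V^h$ and the boundary values $(1-h)v+h\hat v$. Fix $N$ and $h$, and put
\[
t''=t_{N-2}+h\eta_{N-2},\quad t'=t_{N-1}+h\eta_{N-1},\quad t^*=t_N+h\eta_N-\frac L8,\quad B=x_{N-2}+\frac{3L}2.
\]
The last argument of Lemma \ref{ledge} and (\ref{sandwich}) show that $f(t'',\cdot)\le\ell^{10}$ for $x\ge B-M$. So Lemma \ref{lbirth} applies to $u^h$, with origin $(t'',B)$, up to time $t^*$. Let $I^h$ be the integral in that lemma at time $t^*$. For $h=0$ and $h=1$, it is determined by spike $N$ at age $-L/8$, and Lemma \ref{lslave} and (\ref{crude}) give
\be\label{ends}
\log I^1-\log I^0=o(H).
\ee
It remains to compute the derivative of $\log I^h$. We drop the superscript $h$ when possible.

\subsubsection*{The ancestors of a spike}

Let $\gamma$ be the diffusion with generator $\partial_{xx}+2(u_x/u)\partial_x$, run backward in time and stopped on $\partial\Omega$. It starts at time $t^*$ with density $\psi u/I$ in the well. Its law is that of the Brownian paths in the Feynman-Kac formula for $I$, weighted by their contribution to $I$. Write
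\[
\langle G\rangle=\mathbb E\int G(t,\gamma_t)\,dt,
\]
the integral being taken over the lifetime of the path. If $\mathcal Lz=Gv$, with $G/W$ bounded and $z/\bar v\to0$ as $y\to+\infty$, then
\be\label{rep}
\mathbb E\,(z/v)(t^*,\gamma_{t^*})=\langle G\rangle+O\big(\e\sup_{\partial\Omega}|z|\big).
\ee
Indeed, the boundary values contribute at most $C\sup_{\partial\Omega}|z|$ to $z$ in the well, while $\int\psi e^{-y}=e^{-L/4+o(L)}$ and $I=e^{-L/8+o(L)}$. By (\ref{entropy}) and Jensen's inequality,
\be\label{total}
\langle V+W+f_y^2\rangle\le\mathbb Ef(t^*,\gamma_{t^*})\le CL.
\ee

\begin{lem}\label{lpath}
{\rm(i)} With probability at least $1-\e$, the path stays to the right of $B-L/4$ during $[t'',t^*]$, stays in the well during $[t'-2\ell,t^*]$, and satisfies $\kappa^2(\gamma_t-B-L/2)^2=\frac14+o(1)$ for $|t-t'|\le2\ell$.

{\rm(ii)} The times $t\ge t''$ spent outside the well contribute at most $C\sqrt L$ to $\langle\sum_nV_n\rangle$.

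{\rm(iii)} $\langle(V+W+f_y^2)\1_{t\le t''}\rangle\lesssim1$.
\end{lem}

\pf The contribution of a set of paths to $I$ is bounded by solving the linear equation with the corresponding part of the data.

(i) The values of $u$ at $x=B-L/4$ are smaller than the supersolution (\ref{super}) by a factor $e^{-c\ell L}$. This gives the first property. By the argument for (\ref{Iode}), the paths that leave the well after $t'+2\ell$ have probability at most $e^{-c\ell L}$. For the others, the density of $\gamma_{t'+2\ell}$ is at most $e^{\ell^C}\psi u/\int\psi u$. By (\ref{prof}), this density has mass at most $\e$ at distances greater than $L^{4/5}$ from $B+x^*$. A displacement of $L^{4/5}$ within a time $4\ell$ has Wiener probability at most $e^{-L^{3/2}}$, while all the other factors are at most $e^{CL}$. Finally, $\kappa(L/2-x^*)=\frac12+o(1)$ by (\ref{xstar}).

(ii) Halve $\sum_nV_n$ outside the well for $t\ge t''$. Lemma \ref{lbirth} still applies, so $I$ is multiplied by at most $e^{C\sqrt L}$. This factor is the expected exponential of the integral of the removed potential along $\gamma$. Jensen's inequality gives the claim.

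(iii) By (\ref{entropy}), the left side is at most $\mathbb Ef(t'',\gamma_{t''})$, taken over the paths that have not been stopped. We know that $f(t'',\cdot)\le\ell^{10}$ for $x\ge B-M$. For $x<B-M$, we have $uf\le e^{-y}\bar v$. As initial or boundary data, this is smaller than (\ref{super}) by a factor $e^{-\ell M/40}$, so its contribution is at most $\e$.\qed

The number $k_n=\langle\partial_aV_n\rangle$ measures the effect on $\log I$ of delaying the $n$-th birth. It vanishes for $n\ge N$.

\begin{lem}\label{lk}
We have $k_{N-1}=\frac14+o(1)$, $\ k_{N-2}=\frac34+o(1)$ and $\sum_{n\le N-3}|k_n|=o(1)$.
\end{lem}

\pf Let $G=\sum_{n\le N-3}V_n$. It is $O(\e)$ to the right of $B-L/4$, and $\partial\Omega$ is reached with probability at most $\e$. By It\^o's formula,
\[
\langle G_t\rangle=\langle G_{xx}+2(u_x/u)G_x\rangle+O(\e).
\]
There is no term from $t=-\infty$, because $\langle G\rangle<\infty$. We have $|u_x/u|\le2+|f_y|$. By (\ref{Vn}) and (iii), the times $t\le t''$ contribute $\lesssim L^{-1/2}$ to the right side. By (i), (\ref{total}) and the Cauchy-Schwarz inequality, the later times contribute at most $\e$. Thus $\sum_{n\le N-3}k_n=o(1)$. The bound on $(\partial_aV_n)_-$ in (\ref{Vn}) turns this into the same bound for $\sum_{n\le N-3}|k_n|$.

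For $t\le t'-2\ell$, we have $|\partial_aV_{N-1}|\le\e$. In the well,
\[
\partial_aV_{N-1}=\dot m\,\kappa^2\big((x-B-L/2)^2+s\big)+m\kappa^2\dot s+O(\e),
\]
where $m$ and $s$ are the interpolated mass and variance. By (\ref{logistic}) and (i), the times $|t-t'|\le2\ell$ contribute $\frac14+o(1)$ to $k_{N-1}$. For ages in $[0,2L/5]$, the coefficients of (\ref{om}) have derivatives $\lesssim L^{-2}$, up to terms of size $\e$. The mass follows the resulting equilibrium, so that $|\dot m|\lesssim L^{-2}$ for ages in $[2\ell,2L/5]$. The remaining times therefore contribute $o(1)$.

To find $k_{N-2}$, we use invariance under translations in time. With time derivatives taken at fixed $x$, the function $z=e^y(u_t-2u)$ solves $\mathcal Lz=-V_tv$, and $z/\bar v\to0$ as $y\to+\infty$. Since $V\ge1/2$ for $y\le-L$, we have $v\le e^{-5L}$ near $\partial\Omega$, so $|z|\le1$ on $\partial\Omega$. By (\ref{rep}), (\ref{R}) and (\ref{total}),
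\[
I'/I-2=-\sum_nk_n+O(\e).
\]
Now (\ref{I}) gives $\sum_nk_n=1+o(1)$.\qed

\subsubsection*{End of the proof of Proposition \ref{p2}}

Apply (\ref{rep}) to $z=\partial_hv^h$, and recall that $t^*$ depends on $h$. With (\ref{R}) and (\ref{total}), we get
\[
\frac d{dh}\log I^h=\eta_N\frac{I'}I+\sum_nk_n\eta_n-\Big\langle\sum_n\partial_hV_n^h\Big\rangle+O(\e H).
\]
By (\ref{Vn}) and Lemma \ref{lpath}, the times before $t''$ and the times spent outside the well contribute $\lesssim H/\sqrt L$ to the bracket. In the well, only $n=N-1$ matters, and Lemma \ref{lslave} gives
\[
|\partial_hV_{N-1}^h|\lesssim|[m_{N-1}]|+\kappa^2|[s_{N-1}]|\lesssim H/L^2.
\]
So the bracket is $o(H)$. Integrating in $h$, and using (\ref{ends}) and Lemma \ref{lk}, we obtain
\[
\big|\eta_N+\tfrac14\eta_{N-1}+\tfrac34\eta_{N-2}\big|\le o(1)\,H\quad\hbox{for all }N\in\mathbb Z.
\]
The sequence $(\eta_n)$ is bounded and both characteristic roots have modulus $\sqrt3/2$. Hence $H\le o(1)H$, so $H=0$ for large $L$. By Lemma \ref{lslave}, $\Delta=0$. Thus $\vartheta$ is constant and $\hat u=u$.\qed

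\section{Convergence to the pulsating wave}\label{s5}

This section contains the proof of Theorem \ref{th2}.

\subsubsection*{The wave and the convergence at the front}

Fix $\mathcal U\in\mathcal E$, and apply Proposition \ref{p2} to two copies of $\mathcal U$ whose labels differ by one. With $\lambda=x_1-x_0$, we get
\[
\mathcal U(t+\lambda/2,x+\lambda)=\mathcal U(t,x).
\]
Hence $\mathcal U(t,x)=U(x-2t,x)$, where $U(y,x)=\mathcal U((x-y)/2,x)$ is $\lambda$-periodic in $x$ and $U(+\infty,\cdot)=0$. By the same proposition, every element of $\mathcal E$ has the form $U(x-2t,x-\theta)$. The phase $\theta$ is determined modulo $\lambda$ by the birth places.

Let $u$ have an admissible initial condition, and let $x_\infty=3\log L+\log(A_\infty/A)$. By compactness, there are phases $\theta_j$ such that, for every $r$,
\[
\sup_{|t-j|\le L}\ \sup_{|x-\m(t)|\le r}\big|u(t,x)-U(x-\m(t),x-\theta_j)\big|\to0\quad\hbox{as }j\to+\infty.
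\]
Consecutive time intervals overlap for more than one period, so $\theta_{j+1}-\theta_j\to0$ modulo $\lambda$. Interpolating suitable representatives gives the function $\theta$. With the upper bound of Lemma \ref{ledge}, this proves (\ref{conv1}).

\subsubsection*{The wake of the wave}

For $\mathcal U$, the spacing $d_n(t)$ is a function $d(a_n)$ of the age only. For $\nu>0$, let
\[
S=\sup_{a\ge2L}\frac{|d'(a)|}{e^{-a/(4L)}+\nu}.
\]
Given $a\ge3L$, apply Lemma \ref{lchain} to $\mathcal U$ and $\mathcal U(\cdot,\cdot+d(a))$, for which $\xi_k=d(a_k)-d(a)$. When $a_n=a$, we have $\xi_k^*\le CLS\,e^{|k-n|/2}(e^{-a/(4L)}+\nu)$. So (\ref{chain}) gives $S\le CS/\ell+L^C$. Letting $\nu\to0$, we see that $d(a)$ converges exponentially to some $d_\infty\in[L-\delta,L+\delta]$.

Consider any limit $w$ of translates of our solutions in which all ages are infinite and all spacings equal $d_\infty$. Fix $t$, and compare $w$ with its reflection about $X_0(t)$, which is a solution because $\phi$ is even. Here $\xi_k(t')=2(X_0(t)-X_0(t'))$ for all $k$, and (\ref{chain}) gives
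\[
|\dot X_0(t)|\le\frac C\ell\,\sup|\dot X_0|.
\]
Thus the spikes of $w$ do not move. By the last assertion of Lemma \ref{lchain}, all such limits coincide up to a translation in space. Comparing $w$ with its translates in time and by $d_\infty$, we see that it is a $d_\infty$-periodic steady state. It is positive by the strong maximum principle, and non-constant by (\ref{gap}).

This applies to the limits of $\mathcal U(\cdot+T,\cdot+X_0(T))$ as $T\to+\infty$. In particular, $\dot X_0(t)\to0$ for $\mathcal U$. By periodicity,
\[
d_0(t)-\lambda=X_0(t-\lambda/2)-X_0(t).
\]
Hence $d_\infty=\lambda$. The increments on the right then decay exponentially, so $X_0(t)$ converges. Therefore $\mathcal U(t,\cdot)$ converges locally uniformly to a non-constant positive $\lambda$-periodic steady state $P$. In other words, $U(-\infty,\cdot)=P$.

\subsubsection*{End of the proof of Theorem \ref{th2}}

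It remains to prove (\ref{conv2}). Let $0<\nu<\delta$. Choose $a'\ge3L$ such that $|d(a)-\lambda|\le\nu/20$ for $a\ge a'$, and let $a''>a'$ be large. By (\ref{conv1}), there is $n_1\ge0$ such that the spacings of $u$ satisfy $|d_n-\lambda|\le\nu/10$ for $n\ge n_1$ and $a'\le a_n\le a''$. Define
\[
B_n(t)=20\,\delta\exp\Big(\frac14\Big(n_1-n+\frac t{L\sqrt\ell}\Big)\Big),\qquad G_n=B_n+\nu\mp(d_n-\lambda).
\]
Then $G_n$ lies between $0.9$ and $1.1$ times $B_n+\nu$ if $a_n\ge a'$ and either $a_n\le a''$ or $n\le n_1$. We claim that $\dot G_n>-G_n/L$ for $n>n_1$ and $a_n\ge a''$.

We argue as for (\ref{pos}), now with $\tilde u=u(\cdot,\cdot+\lambda\pm\nu)$, so that $G_n=B_n\mp\xi_n$. Until the claim fails, every spike of age at least $a'$ satisfies $G_k>0$ and
\[
\xi_k^*\le2G_k+B_k+3\delta e^{-(a_k-a')/L}.
\]
The younger spikes satisfy $\xi_k^*\le3\delta$. Therefore (\ref{chain}) gives
\[
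\dot G_n\ge\frac{B_n}{4L\sqrt\ell}-\frac C{\ell L}(B_n+G_n)-L^Ce^{-(a_n-a')/L}\ge-\frac{G_n}{2L}.
\]
The last inequality holds for large $a''$, because $G_n\ge0.9\,\nu e^{-(a_n-a'')/L}$. This proves the claim, and hence
\[
|d_n-\lambda|\le\nu+B_n\quad\hbox{whenever }a_n\ge a'.
\]

Spikes within a bounded distance of the region $x\ge3t/\log L$ have $nL\ge2t/\sqrt\ell$ for large $t$, so $B_n(t)\to0$ uniformly for them. Since $\nu$ is arbitrary, every limit of translates of $u$ along points with $t\to+\infty$, $x\ge3t/\log L$ and $\m(t)-x\to+\infty$ has all ages infinite and all spacings equal to $\lambda$. As shown above, it is a translate of $P$. This gives (\ref{conv2}) and completes the proof of Theorem \ref{th2}.\qed

\begin{thebibliography}{99}

\bibitem{ABP} L. Addario-Berry, J. Berestycki, S. Penington, Branching Brownian motion with decay of mass and the nonlocal Fisher-KPP equation, Comm. Pure Appl. Math. 72 (2019).

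\bibitem{ACR} M. Avery, P. Carter, B. de Rijk, Selection of pushed pattern-forming fronts in the FitzHugh-Nagumo system, arXiv:2603.24851.

\bibitem{ACRS} M. Avery, P. Carter, B. de Rijk, A. Scheel, Stability of coherent pattern formation through invasion in the FitzHugh-Nagumo system, arXiv:2310.08765.

\bibitem{AHS} M. Avery, M. Holzer, A. Scheel, Selection mechanisms in front invasion, arXiv:2512.07764.

\bibitem{AS} M. Avery, A. Scheel, Universal selection of pulled fronts, Comm. Amer. Math. Soc. 2 (2022).

\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, Nonlinearity 22 (2009).

\bibitem{BHR} E. Bouin, C. Henderson, L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).

\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44 (1983).

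\bibitem{DL} G. Dee, J.S. Langer, Propagating pattern selection, Phys. Rev. Lett. 50 (1983).

\bibitem{FH} G. Faye, M. Holzer, Modulated traveling fronts for a nonlocal Fisher-KPP equation: a dynamical systems approach, J. Differential Equations 258 (2015).

\bibitem{GVA} S. G\'enieys, V. Volpert, P. Auger, Pattern and waves for a model in population dynamics with nonlocal consumption of resources, Math. Model. Nat. Phenom. 1 (2006).

\bibitem{Go} S.A. Gourley, Travelling front solutions of a nonlocal Fisher equation, J. Math. Biol. 41 (2000).

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, Netw. Heterog. Media 8 (2013).

\bibitem{HR} F. Hamel, L. Ryzhik, On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds, Nonlinearity 27 (2014).

\bibitem{HJ} B. Hilder, J. Jansen, Slow-moving pattern interfaces in general directions for a two-dimensional Swift-Hohenberg-type equation, arXiv:2604.09530.

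\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovsky, N.S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou A 1 (1937).

\bibitem{NPT} G. Nadin, B. Perthame, M. Tang, Can a traveling wave connect two unstable states? The case of the nonlocal Fisher equation, C. R. Math. Acad. Sci. Paris 349 (2011).

\bibitem{NB} D.J. Needham, J. Billingham, The 1D nonlocal Fisher-KPP equation with a top hat kernel. Part 3. The effect of perturbations in the kernel, arXiv:2411.15054.

\bibitem{NBLM} D.J. Needham, J. Billingham, N.M. Ladas, J.C. Meyer, The evolution problem for the 1D nonlocal Fisher-KPP equation with a top hat kernel. Part 1. The Cauchy problem on the real line, arXiv:2304.10922.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, Chin. Ann. Math. Ser. B 38 (2017).

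\bibitem{Pe} S. Penington, The spreading speed of solutions of the non-local Fisher-KPP equation, J. Funct. Anal. 275 (2018).

\bibitem{PG} B. Perthame, S. G\'enieys, Concentration in the nonlocal Fisher equation: the Hamilton-Jacobi limit, Math. Model. Nat. Phenom. 2 (2007).

\end{thebibliography}
\end{document}
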